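\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\C{{\mathbb C}}
\def\B{{\mathbb B}}
\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\L{{\mathcal L}}
\def\X{{\mathcal X}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\K{{\mathcal K}}
\def\db{\bar\partial}
\def\ddb{i\partial\bar\partial}
\def\e{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Curvature and similarity of Hilbert modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The curvature of a Hilbert module of holomorphic functions determines it up to
unitary equivalence. We find what it determines about similarity. On any bounded
pseudoconvex domain in $\C^m$, two modules of finite rank, possibly singular,
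become similar after tensoring with a module of rank one if and only if their
Hermitian bundles are boundedly equivalent. For line bundles on a simply
connected domain, this says that the difference of the curvatures has a bounded
potential. If the curvature is pinched, the tensor factor can be cancelled for
Bergman modules of arbitrary measures on the ball, and for all subnormal
contractions of rank one in the Cowen--Douglas class of the disc. On the
tridisc, cancellation fails. The method also gives a Carleson-type
interpolation theorem for weighted Bergman spaces of the ball.
\end{abstract}

\maketitle

\section{Preliminaries}

The theorem of Cowen and Douglas \cite{cd} says that an operator in the class
$\mathrm B_1$ is determined, up to unitary equivalence, by the curvature of its
bundle of eigenvectors. In several variables, natural modules such as the
closure of a polynomial ideal give a bundle only off their zero set. Biswas and
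Misra \cite{bm}, using the sheaf model of \cite{bmp}, extend the bundle to a
blow-up of the domain, under a regularity hypothesis on the zero set. They show
that it remains a complete unitary invariant.

The corresponding problem for similarity is as old and is much less understood.
Cowen and Douglas proposed a criterion in terms of the boundary behaviour of the
ratio of two curvatures. Clark and Misra \cite{cm} disproved it, and Douglas
\cite{do} later asked which conditions on the curvature do imply similarity.
Kwon and Treil \cite{kt1} answered this when one module is the Hardy module of
the disc and the other is contractive: the difference of the curvatures must
have a bounded potential. Douglas, Kwon and Treil \cite{dkt} extended this to
weighted Bergman modules and hypercontractions of the matching order. In these
theorems one module is a standard one, and the other is assumed to be a quotient
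of a multiple of it. Without such an assumption the criterion is false
\cite{kt2}. Some sufficient conditions in several variables are given in
\cite{hjjx}. We work with the following class, which allows singularities.

\medskip
\noindent{\sf Definition}. Let $\Omega\subset\C^m$ be a bounded domain. Let $\M$
be a Hilbert space of holomorphic functions $\Omega\to\C^r$, with reproducing
kernel $K_\M$, which is invariant under the multiplications $M_1,\dots,M_m$ by
the coordinates. We call $\M$ a \emph{module of rank $r$} if
\begin{enumerate}
\item[\sf(a)] the analytic set $Z(\M)=\{w:\det K_\M(w,w)=0\}$ is not all of
$\Omega$, and
\item[\sf(b)] $\bigcap_j\ker(M_j-w_j)^*=K_\M(\cdot,w)\C^r$ for $w\notin Z(\M)$.
\end{enumerate}
Two modules are \emph{similar} if there is a bounded invertible module map
between them. Two modules $\M,\N$ of rank $r$ have \emph{boundedly equivalent
bundles} if, with $Z=Z(\M)\cup Z(\N)$, there are a holomorphic map
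$\Phi:\Omega\setminus Z\to GL_r(\C)$ and a constant $C$ such that
\begin{equation}\label{be}
C^{-1}K_\N(w,w)\le\Phi(w)K_\M(w,w)\Phi(w)^*\le C\,K_\N(w,w),
\qquad w\in\Omega\setminus Z .
\end{equation}

Modules in the Cowen--Douglas class, realized on $\Omega$ in the usual way, are
examples with empty zero set. If the polynomials are dense in a module of rank
one, the closure of any nonzero ideal is another example. For $r=1$ we call
$\K_\M=\ddb\log K_\M(w,w)$ the curvature of $\M$. Suppose that $\Omega$ is simply
connected and that $Z$ is empty or has codimension at least two. Then every real
pluriharmonic function on $\Omega\setminus Z$ has the form $\log|\Phi|^2$. Hence
\eqref{be} is equivalent to
\begin{equation}\label{pot}
\K_\M-\K_\N=\ddb\,\beta\quad\text{on }\Omega\setminus Z,
\text{ for some bounded function }\beta .
\end{equation}
The next statement is well known.

\medskip
\noindent{\sf Lemma}. An invertible module map $S:\M\to\N$ between modules of rank
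$r$ is multiplication by a function $\Phi$ satisfying \eqref{be}.

\medskip
Indeed, $S^*$ carries joint kernels to joint kernels. So
$S^*K_\N(\cdot,w)=K_\M(\cdot,w)\Phi(w)^*$ off $Z$, that is, $Sf=\Phi f$. This shows
that $\Phi$ is holomorphic, and \eqref{be} holds because $S^*$ is bounded above
and below. Since the converse fails, two things need to be asked.

\medskip
\noindent{\sf Question}.
\begin{enumerate}
\item Which equivalence relation on modules does \eqref{be} classify?
\item For which modules does \eqref{be} imply similarity?
\end{enumerate}

\medskip
We answer Question (1) completely. For a module $\L$ of rank one, let
$\M\otimes\L$ be the module with kernel $K_\L K_\M$. Call $\M$ and $\N$
\emph{stably similar} if $\M\otimes\L$ is similar to $\N\otimes\L$ for some $\L$.
Theorem \ref{stable} says that, on every bounded pseudoconvex domain and in every
rank, \emph{two modules are stably similar if and only if their bundles are
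boundedly equivalent}. No contractivity and no regularity of the zero sets is
assumed, and $\L$ is explicit. Thus the bundle on the blow-up, with its metric
taken up to a bounded factor, is a complete invariant for stable similarity.

For Question (2) we treat subnormal modules on the unit ball whose curvature is
\emph{pinched}. This means that, up to a bounded potential, it lies between
$a\omega$ and $b\omega$, where $\omega=-\ddb\log(1-|z|^2)$ and $m<a\le b$. All the
standard weighted Bergman modules have pinched curvature. Theorem \ref{sim} says
that \emph{under pinching, \eqref{pot} is necessary and sufficient for
similarity} in two classes. The first consists of the Bergman modules of
arbitrary positive measures on the ball, in any dimension. The second consists of
all subnormal contractions of rank one in the Cowen--Douglas class of the disc.
Neither module is assumed to be a standard one, or a quotient of one. Theorem
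\ref{tri} shows that the geometry of the ball is needed: on the tridisc, a
subnormal module can have the curvature of a standard Bergman module, up to a
bounded potential, without being similar to it. We do not answer Question (2) for
all modules. Remark \ref{open} lists the nearest cases left open.

The analytic tool for Question (1) is Skoda's division theorem \cite{sk1,sk2}. The
answer is an analytic counterpart of the fact that two nonzero ideals have the
same integral closure exactly when they become equal after multiplication by a
third \cite{hs}. It is also related in spirit to the positivity theorems of Catlin
and D'Angelo \cite{cda} and Varolin \cite{va} on compact manifolds. For Question
(2) we use slowly varying cut-off functions, an idea that goes back at least to
Sj\"ostrand \cite{sj}. The exponential volume growth of the ball obstructs its
direct use, and we use holomorphic peak functions to reduce the problem to one
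radial variable.

Section \ref{tensor} computes the tensor product with a Bergman module. Section
\ref{ball} proves cancellation on the ball and the interpolation theorem. The last
section contains examples.

\subsection{\sf Index of notations}\mbox{}

\medskip
\begin{tabular}{ll}
$\B,\ \D,\ \T$ & the unit ball of $\C^m$, the unit disc, the unit circle\\
$A^2(\nu)$ & the holomorphic functions that are square integrable for $\nu$\\
$P^2(\nu)$ & the closure of the polynomials in $L^2(\nu)$\\
$K(w),\ k_w$ & $K(w,w)$, and the unit vector $K(\cdot,w)/\sqrt{K(w)}$\\
$\varrho,\ \eta$ & $\varrho(z)=1-|z|^2$ and $\eta=-\log\varrho$, so that $\omega=\ddb\eta$\\
$dV,\ d\lambda$ & Lebesgue measure, and the invariant measure $\varrho^{-m-1}dV$\\
$d(z,w),\ D(w,t)$ & the pseudo-hyperbolic distance on $\B$, and its balls\\
$A_j$ & the layer $\{z\in\B:j\le\eta(z)<j+1\}$, $j=0,1,2,\dots$\\
$\lesssim,\ \asymp$ & inequality, and two-sided inequality, up to a constant\\
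psh & plurisubharmonic
\end{tabular}

\section{Calculation of the tensor product}\label{tensor}

In this section $\Omega$ is bounded and pseudoconvex. Let $e_1,e_2,\dots$ be an
orthonormal basis of $\M$, and let $g$ be the matrix with these columns. Then
$g(w)g(w)^*=K_\M(w)$. By the Cauchy--Binet formula, $\det K_\M$ is a sum of squared
moduli of holomorphic functions, so $\log\det K_\M$ is psh. The usual description
of a product of kernels gives
\begin{equation}\label{prod}
\M\otimes\L=\Big\{gh=\sum_jh_je_j:\ \sum_j\|h_j\|_\L^2<\infty\Big\},
\qquad\|f\|^2=\min_{f=gh}\sum_j\|h_j\|^2_\L .
\end{equation}
See \cite{sa} for the relation with the module tensor product.

\begin{lem}\label{ismod}
If $\M$ and $\L$ are modules of ranks $r$ and $1$, then $\M\otimes\L$ is a module of
rank $r$ with zero set $Z(\M)\cup Z(\L)$.
\end{lem}
\begin{proof}
Only {\sf(b)} needs proof. Identify $\M\otimes\L$ with the closed span of the
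vectors $K_\M(\cdot,w)\xi\otimes K_\L(\cdot,w)$ in the Hilbert space tensor product.
On this span, both $M_j^*\otimes I$ and $I\otimes M_j^*$ act as the adjoint of
multiplication by $z_j$. A joint eigenvector therefore lies in the tensor product
of the joint kernels of $\M$ and $\L$.
\end{proof}

We use Skoda's theorem in the following form (\cite{sk1} for $r=1$, \cite{sk2} in
general; see also \cite[Chapter 11]{de}).

\medskip
\noindent{\sf Theorem} (Skoda). Let $U\subset\C^m$ be a pseudoconvex domain. Let $G$
be an $r\times n$ matrix of holomorphic functions on $U$ which has rank $r$ at some
point. Let $q\ge\min(m,n-r)$ be an integer, let $\e>0$, and put
$\ell=(q+\e)\log\det GG^*+\psi$ with $\psi$ psh. If $f:U\to\C^r$ is holomorphic and
$I=\int_U\langle(GG^*)^{-1}f,f\rangle e^{-\ell}dV<\infty$, then $f=Gh$ with $h$
holomorphic and $\int_U|h|^2e^{-\ell}dV\le(1+q/\e)I$.

\medskip
The next proposition says that every module becomes a weighted Bergman space after
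tensoring. It does not use the module structure of $\M$.

\begin{prop}\label{res}
Let $\M$ be a Hilbert space of holomorphic functions $\Omega\to\C^r$ with
reproducing kernel $K$, where $\det K(w)\not\equiv0$. Let
$\ell=(m+\e)\log\det K+\psi$ with $\e>0$ and $\psi$ psh, and let
$\L=A^2(e^{-\ell}dV)$. Then $\M\otimes\L$ consists of the holomorphic functions $f$
for which
$$
I(f)=\int_\Omega\langle K(w)^{-1}f(w),f(w)\rangle e^{-\ell(w)}dV(w)
$$
is finite, and $I(f)\le\|f\|^2\le(1+m/\e)I(f)$.
\end{prop}
\begin{proof}
If $f=gh$, then $\langle K^{-1}f,f\rangle\le|h|^2$ pointwise. By \eqref{prod},
$I(f)\le\|f\|^2$.

Conversely, let $I(f)<\infty$. Choose an $r\times r$ minor $\Delta\not\equiv0$ of $g$.
The domain $\Omega'=\Omega\setminus\{\Delta=0\}$ is pseudoconvex. Exhaust it by
relatively compact pseudoconvex domains $U_k$. Let $g_n$ consist of the first $n$
columns of $g$, and put $\ell_n=(m+\e)\log\det g_ng_n^*+\psi\le\ell$. On $U_k$, the
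matrices $g_ng_n^*$ converge uniformly to $K$, and $K^{-1}$ is bounded. So for large
$n$,
$$
\int_{U_k}\langle(g_ng_n^*)^{-1}f,f\rangle e^{-\ell_n}dV\le(1+1/k)I(f).
$$
Skoda's theorem gives a holomorphic $\ell^2$-valued function $h^{(k)}$ on $U_k$ with
$f=gh^{(k)}$ and $\int_{U_k}|h^{(k)}|^2e^{-\ell}dV\le(1+m/\e)(1+1/k)I(f)$.

Since $\ell$ is locally bounded above, the $h^{(k)}$ are locally uniformly bounded in
$\ell^2$. Along a subsequence each component converges locally uniformly, and so
$h^{(k)}(w)$ converges weakly for each $w\in\Omega'$. The limit $h$ satisfies $f=gh$
and, by Fatou's lemma, $\int|h|^2e^{-\ell}dV\le(1+m/\e)I(f)$. Each component of $h$
is locally square integrable on $\Omega$. Hence it extends holomorphically across
$\{\Delta=0\}$.
\end{proof}

Now let $\M$ and $\N$ be modules of rank $r$, and let $Z=Z(\M)\cup Z(\N)$. Put
\begin{equation}\label{cat}
\ell=(m+1)\log(\det K_\M\det K_\N),\qquad\L_0=A^2(e^{-\ell}dV).
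\end{equation}

\begin{lem}\label{L0}
The space $\L_0$ is a module of rank one, and $Z(\L_0)=Z$.
\end{lem}
\begin{proof}
Near a point $w\in Z$ we have $e^{-\ell}\gtrsim|z-w|^{-2(m+1)}$, so all functions in
$\L_0$ vanish at $w$. Let $w\notin Z$. Then $\ell$ is smooth near $w$, and
\cite[Theorem 4.4.4]{ho} and its proof give a function in $\L_0$ that does not vanish
at $w$. Let $f\in\L_0$ vanish at $w$. Apply Skoda's theorem with
$G=(z_1-w_1,\dots,z_m-w_m)$, $q=m-1$, $\e=1/2$ and $\psi=\ell$. The integrand of $I$
is $O(|z-w|^{1-2m})$ near $w$, so $I$ is finite. As $\Omega$ is bounded, we get
$f=\sum(z_j-w_j)h_j$ with $h_j\in\L_0$. This proves {\sf(b)}.
\end{proof}

\begin{thm}\label{stable}
Let $\M$ and $\N$ be modules of rank $r$ on a bounded pseudoconvex domain
$\Omega\subset\C^m$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\M$ and $\N$ are stably similar.
\item[(ii)] The bundles of $\M$ and $\N$ are boundedly equivalent.
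\item[(iii)] $\M\otimes\L_0$ and $\N\otimes\L_0$ are similar, with $\L_0$ as in
\eqref{cat}.
\end{enumerate}
If $r=1$, $\Omega$ is simply connected, and $Z$ is empty or has codimension at least
two, these conditions hold if and only if $\K_\M-\K_\N$ has a bounded potential on
$\Omega\setminus Z$.
\end{thm}
\begin{proof}
By Lemma \ref{L0}, (iii) implies (i).

Assume (i), with tensor factor $\L$. Apply Lemma \ref{ismod} and the Lemma of
Section 1, and cancel $K_\L$. This gives \eqref{be} off $Z\cup Z(\L)$. By \eqref{be},
$\Phi$ and $\Phi^{-1}$ are bounded near each point of $Z(\L)\setminus Z$. So they
extend to $\Omega\setminus Z$, and (ii) holds.

Assume (ii). The weight \eqref{cat} satisfies the hypothesis of Proposition
\ref{res}, with $\e=1$, for both $\M$ and $\N$. Off $Z$, \eqref{be} gives
$$
\langle K_\N^{-1}\Phi f,\Phi f\rangle\asymp\langle K_\M^{-1}f,f\rangle .
$$
Let $f\in\M\otimes\L_0$. Since $K_\N$ and $\ell$ are locally bounded above, $\Phi f$ is
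locally square integrable on $\Omega$, and so it extends across $Z$. By Proposition
\ref{res}, $\Phi f\in\N\otimes\L_0$ and $\|\Phi f\|\asymp\|f\|$. The same argument
applies to $\Phi^{-1}$. Hence multiplication by $\Phi$ is an invertible module map.

The last assertion is the equivalence of \eqref{be} and \eqref{pot}.
\end{proof}

\begin{rem}
Let $r=1$, and let $\pi:\hat\Omega\to\Omega$ be a resolution on which the ideal sheaves
generated by $\M$ and $\N$ become invertible. Locally,
$K_\M\circ\pi=|s_\M|^2\kappa_\M$, where $s_\M$ generates the sheaf and $\kappa_\M$ is
smooth and positive. The functions $\kappa_\M$ define the Hermitian line bundle on the
blow-up, as in \cite{bm}. By \eqref{be}, $(\Phi\circ\pi)s_\M/s_\N$ extends to a
holomorphic function without zeros. So (ii) says that the two line bundles on
$\hat\Omega$ are isomorphic by a map which is bounded above and below.
\end{rem}

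\section{Cancellation on the ball}\label{ball}

Call a real function $\varphi\in C^2(\B)$ \emph{pinched} if
$$
a\,\omega\le\ddb\varphi\le b\,\omega\qquad\text{for some constants }m<a\le b.
$$
The curvature of a module of rank one is \emph{pinched} if $K(w)\asymp e^{\varphi(w)}$
for a pinched $\varphi$. For instance, the weighted Bergman module with kernel
$(1-\langle z,w\rangle)^{-n}$, $n>m$, has $\varphi=n\eta$. Fix a pinched $\varphi$ and put
$$
d\lambda_\varphi=e^{-\varphi}d\lambda,\qquad\X=\X_\varphi=A^2(\lambda_\varphi),\qquad
x_j(f)=\int_{A_j}|f|^2d\lambda_\varphi .
$$
We write $\|\cdot\|_\varphi$ for the norm of $L^2(\lambda_\varphi)$. We will show that a
subnormal module with $K\asymp e^\varphi$ has to be $\X$. Implicit constants never
depend on the functions, points or layers involved, nor on the parameter $R$ below.

\subsection{\sf Three estimates}
Recall that $\omega$, $\lambda$ and $d$ are invariant under automorphisms of $\B$, and
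that $|\eta(z)-\eta(w)|\le2$ if $d(z,w)<1/2$.

\begin{lem}\label{local}
Let $f$ be holomorphic on $\B$.
\begin{enumerate}
\item[(i)] For each $t<1$ we have
$|f(w)|^2e^{-\varphi(w)}\lesssim\int_{D(w,t)}|f|^2d\lambda_\varphi$.
\item[(ii)] For each $A$ there are $t_0,c>0$ with the following property. If
$|f|^2e^{-\varphi}$ is at most $A$ on $\B$ and at least $1/A$ at $w$, then it is at least
$c$ on $D(w,t_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
By invariance we may take $w=0$. On $\{|z|<t\}$ the function $C|z|^2-\varphi$ is psh for
some $C=C(b,t)$. So $|f|^2e^{C|z|^2-\varphi}$ is subharmonic there, which gives (i).

For (ii), restrict to a complex line through $0$. On the disc of radius $1/2$ the
Laplacian of $\varphi$ is bounded. Subtracting its Green potential gives
$\varphi=2\operatorname{Re}p+O(1)$ with $p$ holomorphic. The function $fe^{-p}$ is
bounded on this disc and is bounded below at $0$. Now apply the Schwarz lemma.
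\end{proof}

Call a positive measure $\nu$ on $\B$ \emph{admissible} if
\begin{equation}\label{adm}
\sup_{w\in\B}\int_{D(w,t)}e^{\varphi}d\nu<\infty
\end{equation}
for some $t\in(0,1)$. By a covering argument it then holds for every $t<1$. Lemma
\ref{local}(i) and Fubini's theorem show that, for admissible $\nu$,
\begin{equation}\label{carl}
\int|f|^2d\nu\lesssim\|f\|_\varphi^2,\qquad f\in\X .
\end{equation}

We need Berndtsson's form of the Donnelly--Fefferman estimate
\cite[Theorem 3.1]{be}, see also \cite{bl}. It applies because $-e^{-\eta}=|z|^2-1$ is
psh, which is equivalent to $|\db\eta|_\omega\le1$. It says that if $\psi$ is psh and
$0<\tau<1$, then every $\db$-closed $(0,1)$-form $\alpha$ on $\B$ for which the right side
below is finite equals $\db u$, with
$$
\int|u|^2e^{\tau\eta-\psi}dV\le C_\tau\int|\alpha|^2_\omega\,e^{\tau\eta-\psi}dV .
$$
We may assume that $a<m+1$. Taking $\tau=m+1-a$ and $\psi=\varphi-a\eta$, we get
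\begin{equation}\label{dbar}
\|u\|_\varphi^2\lesssim\int|\alpha|_\omega^2\,d\lambda_\varphi .
\end{equation}

Fix a smooth function $\theta:\mathbb R\to[0,1]$ which equals $1$ on $[-\frac12,\frac12]$
and vanishes outside $[-1,1]$. For an integer $R\ge4$ put $\chi_j=\theta((\eta-j)/R)$.
This function has compact support in $\B$ and equals $1$ on $A_j$.

\begin{lem}\label{cut}
Let $\nu$ be admissible. Let $f_0,f_1,\dots$ be holomorphic functions on $\B$, finitely
many of them nonzero. Put
$$
s=\sum_j\chi_jf_j,\qquad F=\sum_j\mathbf 1_{\{|\eta-j|\le2R\}}|f_j| .
$$
Then there is $g\in\X$ such that
$\|g-s\|^2_\varphi+\int|g-s|^2d\nu\lesssim R^{-2}\|F\|_\varphi^2$.
\end{lem}
\begin{proof}
We have $|\db s|_\omega\lesssim F/R$. By \eqref{dbar} there is $u$ with $\db u=\db s$ and
$\|u\|_\varphi\lesssim\|F\|_\varphi/R$. Then $g=s-u$ belongs to $\X$.

Fix $w\in\B$. The function $g-\sum_j\chi_j(w)f_j$ is holomorphic, and it equals
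$$
-u+\sum_j(\chi_j-\chi_j(w))f_j .
$$
Its value at $w$ is $-u(w)$. On $D(w,1/2)$ its modulus is $\lesssim|u|+F/R$. So Lemma
\ref{local}(i) gives
$$
|u(w)|^2\lesssim e^{\varphi(w)}\int_{D(w,1/2)}\big(|u|^2+R^{-2}F^2\big)d\lambda_\varphi .
$$
Integrate against $d\nu(w)$, and use Fubini's theorem and \eqref{adm}.
\end{proof}

The third estimate concerns the peak functions
$$
h_w(z)=\Big(\frac{1-|w|^2}{1-\langle z,w\rangle}\Big)^m,\qquad w\in\B .
$$
They are holomorphic near $\overline\B$ and satisfy $h_w(w)=1$ and $|h_w|\le2^m$. For
$z\in\overline\B$, the mean of $|1-\langle z,w\rangle|^{-2m}$ over the sphere $|w|=t$
equals $(1-t^2|z|^2)^{-m}$, which is at most $(1-t^2)^{-m}$. Integration in polar
coordinates gives
\begin{equation}\label{peak}
\int_{A_j}|h_w(z)|^2d\lambda(w)\lesssim\int_{A_j}\frac{dV}{\varrho}\lesssim1,
\qquad z\in\overline\B,\ j\ge0 .
\end{equation}

\subsection{\sf Subnormal modules}
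Let $\M$ be a Hilbert space of holomorphic functions on $\B$ with reproducing kernel
$K$, and let $\nu$ be a positive measure on $\B$. We say that $\M$ is \emph{subnormal with
interior measure $\nu$} if for each $f\in\M$ there is a finite measure $\mu_f$ on
$\overline\B$ such that $\mu_f|_\B=|f|^2\nu$ and
$$
qf\in\M,\qquad\|qf\|_\M^2=\int|q|^2d\mu_f
$$
for every $q$ holomorphic near $\overline\B$. Assume this, and assume that
$K(w)\asymp e^{\varphi(w)}$.

First, \emph{$\nu$ is admissible}. Indeed, $|k_w|^2\le K\lesssim e^\varphi$ on $\B$, and
$|k_w(w)|^2\gtrsim e^{\varphi(w)}$. By Lemma \ref{local}(ii),
$$
1\ge\int|k_w|^2d\nu\gtrsim\int_{D(w,t_0)}e^\varphi d\nu .
$$

Next, let $f\in\M$. Evaluating $h_wf$ at $w$ gives
$|f(w)|^2e^{-\varphi(w)}\lesssim\int|h_w|^2d\mu_f$. Integrate this over $w\in A_j$ and use
\eqref{peak}. We obtain
\begin{equation}\label{layer}
x_j(f)\lesssim\|f\|_\M^2,\qquad j\ge0 .
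\end{equation}
Thus the sequence $(x_j(f))$ is bounded. The main point is that it is summable. To prove
this we assume that
\begin{equation}\label{incl}
\X\subset\M,\qquad\text{and}\qquad\|g\|_\M^2=\int_\B|g|^2d\nu\quad\text{for }g\in\X .
\end{equation}
Write $x_j=x_j(f)$ and $y_j=\int_{A_j}|f|^2d\nu$. Fix $j$, and apply Lemma \ref{cut} to the
single term $s=\chi_jf$. Here $\|F\|_\varphi^2\le\sum_{|i-j|\le2R}x_i$. Since $s=f$ on $A_j$,
the estimate \eqref{layer} for $g$, together with \eqref{incl}, gives
\begin{align*}
x_j&\le2x_j(g)+2\|g-s\|_\varphi^2\lesssim\int|g|^2d\nu+R^{-2}\|F\|_\varphi^2\\
&\lesssim\int|s|^2d\nu+R^{-2}\|F\|_\varphi^2 .
\end{align*}
So there is a constant $C$, independent of $R$, $j$ and $f$, with
\begin{equation}\label{rec}
x_j\le C\sum_{|i-j|\le R}y_i+\frac C{R^2}\sum_{|i-j|\le2R}x_i .
\end{equation}
Fix $R$ so large that $C(4R+1)R^{-2}\le1/2$. Then \eqref{rec} has the form $x\le v+Sx$,
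where $S$ is a matrix with nonnegative entries whose norm is at most $1/2$ on both
$\ell^\infty$ and $\ell^1$. Since $x$ is bounded, iteration gives $x\le\sum_{n\ge0}S^nv$.
Therefore
$$
\|f\|_\varphi^2=\sum_jx_j\le2\sum_jv_j\le2C(2R+1)\|f\|_\M^2 .
$$
The reverse inequality follows from \eqref{incl} and \eqref{carl}. This proves the
following proposition.

\begin{prop}\label{main}
Let $\M$ be subnormal with interior measure $\nu$, and let $K_\M\asymp e^\varphi$ with
$\varphi$ pinched. Then $\nu$ is admissible. If \eqref{incl} holds, then $\M=\X_\varphi$
with equivalent norms.
\end{prop}

On the disc, the hypothesis \eqref{incl} is automatic. We say that a module $\M$ of rank
one on $\D$ is in the Cowen--Douglas class if $Z(\M)$ is empty and $(z-\zeta)\M$ is closed
for each $\zeta\in\D$. Then $(z-\zeta)\M=\{f\in\M:f(\zeta)=0\}$.

\begin{lem}\label{disc}
Let $\M$ be a module of rank one in the Cowen--Douglas class of $\D$, on which
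multiplication by $z$ is a subnormal contraction. Then $\M$ is subnormal with some interior
measure $\nu$. If $K_\M\asymp e^\varphi$ with $\varphi$ pinched, then \eqref{incl} holds.
\end{lem}
\begin{proof}
Multiplication by $z-\zeta$ is bounded below, locally uniformly in $\zeta$. So if $f_\zeta$
is a continuous (or holomorphic) $\M$-valued function with $f_\zeta(\zeta)=0$, then
$f_\zeta/(z-\zeta)$ is again a continuous (or holomorphic) $\M$-valued function.

\textsf{Step 1: the interior measure.} Let $N$ be the minimal normal extension, let $E$ be
its spectral measure, and put $\mu_f=\langle E(\cdot)f,f\rangle$. For $f,g\in\M$ write
$$
f(\zeta)g-g(\zeta)f=(N-\zeta)\sum_nH_n\zeta^n,\qquad H_n\in\M,\ \zeta\in\D .
$$
In terms of Taylor coefficients, $f_ng-g_nf=NH_n-H_{n-1}$, where $H_{-1}=0$. Let
$E_t=E(\{|z|\le t\})$ with $t<1$. Apply $N^nE_t$ and sum over $n$. The right side telescopes
to $0$, so $f(N)E_tg=g(N)E_tf$. Hence $|f|^2\mu_g=|g|^2\mu_f$ on $\D$. Since $Z(\M)$ is
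empty, there is a measure $\nu$ on $\D$ with $\mu_f|_\D=|f|^2\nu$ for all $f\in\M$.

Realize the range of $E(\T)$ as a space $\mathcal H_\T$ of square integrable vector
functions on $\T$, on which $N$ is multiplication by $z$. For $z\in\T$, let $f(z)$ denote the
value of $E(\T)f$. This embeds $\M$ isometrically in
$\mathcal H=L^2(\nu)\oplus\mathcal H_\T$.

\textsf{Step 2: approximation from $\M$.} By Baire's theorem, $\M$ contains two functions
$f_1,f_2$ without common zeros. Choose holomorphic $p_1,p_2$ on $\D$ with $p_1f_1+p_2f_2=1$.
Put
$$
b_\zeta=p_1(\zeta)f_1+p_2(\zeta)f_2,\qquad c_\zeta=h_\zeta k_\zeta/\sqrt{K(\zeta)} .
$$
Both belong to $\M$ and take the value $1$ at $\zeta$, and $b_\zeta$ is holomorphic in
$\zeta$. Let $G\in\X$. Let $\xi_n$ be a smooth function which equals $1$ where $\eta\le n$
and $0$ where $\eta\ge n+1$, with $|\partial\xi_n/\partial\bar\zeta|\lesssim1/\varrho$. Define
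$$
g_n=\frac1\pi\int G(\zeta)\frac{\partial\xi_n}{\partial\bar\zeta}\,
\frac{b_\zeta-c_\zeta}{z-\zeta}\,dV(\zeta)\in\M .
$$
By the Cauchy--Pompeiu formula, the terms with $b_\zeta$ contribute $\xi_n(z)G(z)$ for
$z\in\D$, and $0$ for $z\in\T$. Hence $g_n=\xi_nG-W_n$ in $\mathcal H$, where
$$
|W_n(z)|\lesssim\int_{A_n}|G(\zeta)|e^{-\varphi(\zeta)/2}\,|h_\zeta(z)|\,|k_\zeta(z)|\,
\frac{\varrho(\zeta)}{|z-\zeta|}\,d\lambda(\zeta).
$$
Write this integral as $W_n'(z)+W_n''(z)$, where $W_n'$ is the part with $d(z,\zeta)<1/2$.
On $\T$ we put $W_n'=0$.

In $W_n''$ we have $\varrho(\zeta)/|z-\zeta|\le4$. The Cauchy--Schwarz inequality and
\eqref{peak} give
$$
W_n''(z)^2\lesssim\int_{A_n}|G(\zeta)|^2|k_\zeta(z)|^2d\lambda_\varphi(\zeta).
$$
Since $\|k_\zeta\|=1$, the squared $L^2$ norm of $W_n''$ is $\lesssim x_n(G)$. Also
$W_n''(z)^2\lesssim K(z)x_n(G)$ for $z\in\D$.

In $W_n'$ we use $|k_\zeta(z)|\lesssim e^{\varphi(z)/2}$ and
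$\varrho(\zeta)/|z-\zeta|\lesssim1/d(z,\zeta)$. The last function has bounded
$\lambda$-integral over $D(z,1/2)$. So Lemma \ref{local}(i) gives
$$
W_n'(z)^2\lesssim e^{\varphi(z)}\int_{D(z,4/5)}|G|^2d\lambda_\varphi,
$$
and $W_n'(z)=0$ unless $|\eta(z)-n|\le3$. Since $\nu$ is admissible,
$\int(W_n')^2d\nu\lesssim\sum_{|i-n|\le c}x_i(G)$ for a constant $c$.

Now $x_n(G)\to0$, and $G\in L^2(\nu)$ by \eqref{carl}. Therefore $g_n\to G\oplus0$ in
$\mathcal H$, and $g_n\to G$ pointwise on $\D$. It follows that $G\in\M$ and
$\|G\|_\M^2=\int|G|^2d\nu$.
\end{proof}

\begin{thm}\label{ident}
Let $\M$ be a Hilbert space of holomorphic functions on $\B$ whose reproducing kernel
satisfies $K_\M(w)\asymp e^{\varphi(w)}$ with $\varphi$ pinched. Then $\M=\X_\varphi$, with
equivalent norms, in each of the following cases:
\begin{enumerate}
\item[(i)] $\M=A^2(\nu)$ for a positive measure $\nu$ on $\B$;
\item[(ii)] $m=1$ and $\M$ is as in Lemma \ref{disc};
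\item[(iii)] $\M=P^2(\nu)$ for a finite positive measure $\nu$ on $\B$, and the polynomials
form a dense subspace of $\X_\varphi$.
\end{enumerate}
\end{thm}
\begin{proof}
In cases (i) and (iii), $\M$ is subnormal with $\mu_f=|f|^2\nu$. So $\nu$ is admissible, and
\eqref{incl} follows from \eqref{carl}. In case (ii), use Lemma \ref{disc}. Now apply
Proposition \ref{main}.
\end{proof}

\begin{thm}\label{sim}
Let $\M$ and $\N$ be modules of rank one on $\B$ with empty zero sets. Assume that each is
either of the form $A^2(\nu)$ or, if $m=1$, a subnormal contractive module in the
Cowen--Douglas class. If the curvature of $\M$ is pinched, the following are equivalent.
\begin{enumerate}
\item[(i)] $\M$ and $\N$ are similar.
\item[(ii)] $\M$ and $\N$ are stably similar.
\item[(iii)] $\K_\M-\K_\N=\ddb\beta$ for a bounded function $\beta$.
\end{enumerate}
\end{thm}
\begin{proof}
By the Lemma of Section 1, (i) implies (iii). By Theorem \ref{stable}, (ii) and (iii) are
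equivalent. Assume (iii). Then $K_\N\asymp|\Phi|^2K_\M$ for a holomorphic $\Phi$ without
zeros. If $K_\M\asymp e^\varphi$, then $K_\N\asymp e^{\varphi'}$, where
$\varphi'=\varphi+\log|\Phi|^2$ is also pinched. By Theorem \ref{ident}, $\M=\X_\varphi$ and
$\N=\X_{\varphi'}$ with equivalent norms. Multiplication by $\Phi$ is a unitary module map from
$\X_\varphi$ onto $\X_{\varphi'}$.
\end{proof}

\begin{rem}\label{samp}
Let $n>m$, and let $\nu$ be a finite positive measure on $\B$. Case (iii) of Theorem
\ref{ident} says that $\nu$ is a sampling measure for $A^2(\varrho^{n-m-1}dV)$ if and only if
$$
\sup\Big\{|p(w)|^2:\ p\text{ a polynomial},\ \int|p|^2d\nu\le1\Big\}\asymp(1-|w|^2)^{-n}.
$$
On the disc, sampling sequences and sampling measures were characterized in other terms by
Seip \cite{se} and Luecking \cite{lu}.
\end{rem}

\subsection{\sf Quotient modules}
For quotient modules, similarity does not in general determine the submodule \cite{dgl}. The
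estimates above decide when the quotient by a zero-based submodule is similar to a normal tuple.
For standard weights on the disc, the next theorem is due to Schuster and Seip \cite{ss}. On the
ball, Amar \cite{am} obtained interpolation from such a hypothesis for Hardy spaces, with a loss
in the exponent. We know of no earlier result without loss for $m\ge2$.

\begin{thm}\label{interp}
Let $\varphi$ be pinched and let $\Lambda\subset\B$. Put
$\nu=\sum_{w\in\Lambda}e^{-\varphi(w)}\delta_w$. Restriction to $\Lambda$ is a bounded map of
$\X_\varphi$ onto $L^2(\nu)$ if and only if there are functions $g_w\in\X_\varphi$, $w\in\Lambda$,
such that
$$
\sup_w\|g_w\|_\varphi<\infty,\qquad|g_w(w)|^2=e^{\varphi(w)},\qquad
g_w=0\text{ on }\Lambda\setminus\{w\}.
$$
\end{thm}
\begin{proof}
Necessity follows from the open mapping theorem. Assume that the $g_w$ exist. By Lemma
\ref{local}, $\Lambda$ is separated in the distance $d$, so $\nu$ is admissible. We have
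$|h_w(z)|\asymp|h_{w'}(z)|$ if $d(w,w')<1/2$. Hence \eqref{peak} gives
$\sum_{w\in\Lambda\cap A_j}|h_w|^2\lesssim1$. For a finitely supported $c\in L^2(\nu)$ put
$$
f_j=\sum_{w\in\Lambda\cap A_j}c(w)\,h_w\,g_w/g_w(w).
$$
By the Cauchy--Schwarz inequality, $\sum_j\|f_j\|_\varphi^2\lesssim\|c\|^2$. The function
$s=\sum\chi_jf_j$ equals $c$ on $\Lambda$. In Lemma \ref{cut} we have $|s|\le F$ and
$F^2\le(4R+1)\sum|f_j|^2$. So there is $g\in\X$ with
$$
\|g\|_\varphi^2\lesssim R\|c\|^2,\qquad\int|g-c|^2d\nu\lesssim R^{-1}\|c\|^2 .
$$
Fix $R$ so large that the last integral is at most $\|c\|^2/4$. The usual iteration shows that
restriction is onto.
\end{proof}

\section{Examples}

\subsection{\sf Closures of ideals}
Let $\mathcal H$ be a module of rank one on a bounded pseudoconvex domain
$\Omega\subset\C^m$, $m\ge2$, in which the polynomials form a dense subspace. Let $\I$ and $\J$ be
polynomial ideals whose zero sets in $\C^m$ are finite subsets of $\Omega$. By the rigidity theorem
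\cite{dpsy}, their closures $[\I]$ and $[\J]$ are similar only if $\I=\J$. The stable version reads
as follows.

\begin{prop}
The modules $[\I]$ and $[\J]$ are stably similar if and only if $\I$ and $\J$ have the same integral
closure.
\end{prop}
\begin{proof}
Let $p=(p_i)$ and $q=(q_i)$ be finite generating sets of $\I$ and $\J$. We claim that
$K_{[\I]}\asymp|p|^2K_{\mathcal H}$. The test functions $p_ik_w$, with $k_w$ the normalized kernel of
$\mathcal H$, give the lower bound. Away from the zeros of $\I$, the upper bound follows from
$K_{[\I]}\le K_{\mathcal H}$. At a zero $w_0$, choose $k$ such that the germ of $\I$ contains the
$k$th power of the maximal ideal. For $f\in[\I]$, the Taylor polynomial of degree less than $k$ at
$w_0$ belongs to this germ, and its coefficients are $O(\|f\|)$. The remainder is
$O(\|f\|\,|z-w_0|^k)$. So $|f|\lesssim\|f\|\,|p|$ near $w_0$, which proves the claim.

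By Theorem \ref{stable}, stable similarity means that $|\Phi||p|\asymp|q|$ for some $\Phi$ which is
holomorphic and nonzero off a finite set. By Hartogs' theorem, $\Phi$ and $1/\Phi$ extend to
$\Omega$. So stable similarity implies that $|p|\asymp|q|$ near each point of $\Omega$. Conversely,
this local condition gives $|p|\asymp|q|$ on $\overline\Omega$, and we can take $\Phi=1$. The local
condition is the analytic criterion of Lejeune-Jalabert and Teissier \cite{lt} for equality of the
integral closures.
\end{proof}

For example, the closures of $\langle z_1^2,z_2^2\rangle$ and $\langle z_1^2,z_1z_2,z_2^2\rangle$ in
$H^2(\D^2)$ are stably similar but not similar.

\subsection{\sf Hypercontractions}
Let $\mathcal A_n$ be the module on $\B$ with kernel $(1-\langle z,w\rangle)^{-n}$. A module whose
kernel already has a large enough factor of this kind needs no further tensor factor. For $m=1$ and
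integer $s=n$, the next statement is the rank one case of \cite{dkt}. On the disc we need only
$s>1+n/2$.

\begin{prop}
Let $\M$ be a module of rank one on $\B$ with empty zero set. Suppose that
$K'=(1-\langle z,w\rangle)^sK_\M(z,w)$ is non-negative definite for some
$$
s>1+\frac{mn}{m+1},\qquad\text{where }n>0 .
$$
Then $\M$ is similar to $\mathcal A_n$ if and only if $\K_\M-n\omega$ has a bounded potential.
\end{prop}
\begin{proof}
Necessity is the Lemma of Section 1. For sufficiency, multiply $\M$ by a holomorphic function
without zeros so that $K'(w)\asymp e^{(n-s)\eta(w)}$. Since $\log K'$ is psh, the maximum principle
gives $s\le n$. The hypothesis says that $s-m-1>m(n-s)\ge0$. So for small $\e>0$ the number
$c=s-m-1-(m+\e)(n-s)$ is positive. Put $\ell=(m+\e)\log K'+c\eta$. Then $\ell-(s-m-1)\eta$ is
bounded, so $A^2(e^{-\ell}dV)=\mathcal A_s$ with equivalent norms. Apply \eqref{prod} and
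Proposition \ref{res} to the space with kernel $K'$. We get
$$
\|f\|_\M^2\asymp\int|f|^2\varrho^{n-s}\varrho^{s-m-1}dV,
$$
and $\M$ consists of all holomorphic $f$ for which this is finite. Thus $\M=\mathcal A_n$ with
equivalent norms.
\end{proof}

\subsection{\sf Failure of cancellation on the tridisc}
Let $\X=A^2(\varrho\,dV)$ on $\D$. This is $\X_\varphi$ for $m=1$ and $\varphi=3\eta$. Let $\X_3$ be
the Hilbert space tensor product of three copies of $\X$. It is a standard weighted Bergman module on
$\D^3$, and the polynomials are dense in it. The next theorem shows that the analogue of Theorem
\ref{ident}(iii) is false on $\D^3$. The construction starts from a lattice of critical density in the
sense of Seip \cite{se}.

\begin{thm}\label{tri}
There is a finite positive measure $\nu$ on $\D^3$ such that $P^2(\nu)$ is a module of rank one,
$K_{P^2(\nu)}(w)\asymp K_{\X_3}(w)$ on $\D^3$, and $P^2(\nu)$ is not similar to $\X_3$.
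\end{thm}
\begin{proof}
Write a compact Riemann surface of genus two as $\D/\Gamma$. Choose on it a holomorphic $1$-form with
simple zeros, and lift it to $\sigma(z)\,dz$. Let $\Lambda\subset\D$ be the zero set of $\sigma$. The
function $|\sigma|\varrho$ is $\Gamma$-invariant. By compactness, $\Lambda$ is separated and
$$
|\sigma(z)|\varrho(z)\asymp d(z,\Lambda),\qquad|\sigma'(\zeta)|\varrho(\zeta)^2\asymp1
\quad(\zeta\in\Lambda).
$$
The measure $\nu_1=\sum_{\zeta\in\Lambda}\varrho(\zeta)^3\delta_\zeta$ is finite and admissible. Define
a bounded positive operator $T$ on $\X$ by $\langle Tf,f\rangle=\int|f|^2d\nu_1$.

\textsf{Claim 1}: \emph{$T$ is not bounded below.}

Apply Lemma \ref{cut} to $s=\chi_0\sigma$, which vanishes on $\Lambda$. We have $\|s\|_\varphi\gtrsim1$
and $\|F\|_\varphi^2\lesssim\int_{\eta\le2R}\varrho^{-1}dV\lesssim R$. So for large $R$ we get $g\in\X$
with $\|g\|_\varphi\gtrsim1$ and $\langle Tg,g\rangle\lesssim1/R$.

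\textsf{Claim 2}: \emph{for all large $R$, all $f\in\X$ and all $w\in\D$,}
\begin{equation}\label{crit}
\varrho(w)^3|f(w)|^2\lesssim R\,\langle Tf,f\rangle+R^{-1}\|f\|_\varphi^2 .
\end{equation}

For $\gamma\in\Gamma$, the map $f\mapsto(f\circ\gamma)(\gamma')^{3/2}$ preserves both terms on the
right. So we may take $w$ in a fixed compact set and, by continuity, outside $\Lambda$. For large $R$,
$\chi_0$ equals $1$ on a fixed neighbourhood of this compact set. The Cauchy--Pompeiu formula for
$\chi_0f/\sigma$ gives
$$
\frac{f(w)}{\sigma(w)}=\sum_{\zeta\in\Lambda}\frac{\chi_0(\zeta)f(\zeta)}{\sigma'(\zeta)(w-\zeta)}
+\frac1\pi\int\frac{\partial\chi_0}{\partial\bar z}\,\frac{f(z)}{\sigma(z)(w-z)}\,dV(z).
$$
Multiply by $\sigma(w)$, and note that $|\sigma(w)/(w-\zeta)|\lesssim1$ for $\zeta\in\Lambda$. This gives
$$
|f(w)|\lesssim\sum_{\zeta\in\Lambda,\ \eta(\zeta)\le R}|f(\zeta)|\varrho(\zeta)^2
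+\frac1R\int_{\eta\le R}\frac{|f(z)|}{d(z,\Lambda)}\,dV(z).
$$
By separation, $\sum_{\eta(\zeta)\le R}\varrho(\zeta)\lesssim R$. So the sum is
$\lesssim R^{1/2}\langle Tf,f\rangle^{1/2}$. The function $1/d(\cdot,\Lambda)$ has bounded
$\lambda$-integral over the discs $D(z,1/2)$. By the sub-mean value inequality for $|f|$ and Fubini's
theorem, the integral above is
$$
\lesssim\int_{\eta\le R+2}|f|\,dV\le\|f\|_\varphi\Big(\int_{\eta\le R+2}\varrho^{-1}dV\Big)^{1/2}
\lesssim R^{1/2}\|f\|_\varphi .
$$
This proves Claim 2.

Let $P_\e$ be the spectral projection of $T$ for $[0,\e]$. The left side of \eqref{crit} is a constant
multiple of $|\langle f,k_w\rangle|^2$. Take $f=P_\e k_w$ and $R\asymp\e^{-1/2}$. We get
$\|P_\e k_w\|^2\lesssim\e^{1/2}$, uniformly in $w$. Now put $d\mu=\varrho\,dV$ and
\begin{align*}
\nu&=\nu_1\times\mu\times\mu+\mu\times\nu_1\times\mu+\mu\times\mu\times\nu_1,\\
T_3&=T\otimes I\otimes I+I\otimes T\otimes I+I\otimes I\otimes T .
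\end{align*}
Then $\langle T_3f,f\rangle=\int|f|^2d\nu$ for $f\in\X_3$. The spectral projection of $T_3$ for $[0,\e]$
is dominated by $P_\e\otimes P_\e\otimes P_\e$. So, for $w\in\D^3$, the spectral measure $\tau_w$ of
$T_3$ at the normalized kernel $k_w$ of $\X_3$ satisfies $\tau_w[0,\e]\lesssim\e^{3/2}$. Therefore
$\int t^{-1}d\tau_w(t)\lesssim1$, and
$$
|\langle f,k_w\rangle|^2\lesssim\int|f|^2d\nu\lesssim\|f\|_{\X_3}^2,\qquad f\in\X_3 .
$$
Since $\nu$ is carried by the open tridisc, it follows that $P^2(\nu)$ is a space of holomorphic
functions whose kernel is comparable to $K_{\X_3}$ on the diagonal. It satisfies {\sf(b)} because the
polynomials are dense.

Suppose that there were an invertible module map $\X_3\to P^2(\nu)$. It would be multiplication by a
function $\Phi$, and \eqref{be} would give $|\Phi|\asymp1$. Then $\int|f|^2d\nu\asymp\|f\|_{\X_3}^2$,
so $T_3$ would be bounded below. Claim 1, applied to the vectors $g\otimes g\otimes g$, shows that it is
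not.
\end{proof}

\begin{rem}\label{open}
By Theorem \ref{stable}, the two modules in Theorem \ref{tri} are stably similar. So the tensor factor
cannot be cancelled in general, even among subnormal modules. The construction needs three variables,
and we do not know what happens on the bidisc. On the ball, we have not treated the endpoint $a=m$,
which includes the Hardy module, nor subnormal modules of unbounded curvature or of higher rank.
\end{rem}

\end{document}
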